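# Stars and counters: short proofs of the tight bounds for Bounded Degree Vertex Deletion and Defective Coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampis and Vasilakis proved tight lower bounds for Bounded Degree Vertex Deletion and Defective Coloring parameterized by pathwidth, tree-depth and vertex cover, using eight separate reductions. We derive all these bounds from two constructions, each serving both problems. The pathwidth construction treats all degree bounds Δ ≥ 1 at once and starts from CNF-SAT with clauses of unbounded width. We also obtain their matching algorithm from one interpolation identity.

## 1. Introduction

Let G be a graph with N vertices and let Δ be an integer.

- **Bounded Degree Vertex Deletion (BDD)** asks whether deleting at most K vertices, the *budget*, can leave maximum degree at most Δ.
- **Defective Coloring (DC)** asks for a coloring with χ colors in which every color class induces maximum degree at most Δ.

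Put B = Δ+2 for BDD and B = χ(Δ+1) for DC. We write tw, pw, td, vc and fvs for treewidth, pathwidth, tree-depth, vertex cover number and feedback vertex number. Logarithms are binary.

**Theorem 1 (Lampis and Vasilakis [1]).** *Parts (a)–(c) hold for BDD, and for DC with any fixed χ ≥ 2.*

- *(a) For all fixed Δ ≥ 1 and ε > 0, there is no $(B-\varepsilon)^{\mathrm{pw}}N^{O(1)}$-time algorithm unless SETH fails.*
- *(b) For any computable f, there is no $f(\mathrm{td})N^{o(\mathrm{td})}$-time algorithm unless ETH fails.*
- *(c) There is no $\mathrm{vc}^{o(\mathrm{vc})}N^{O(1)}$-time algorithm unless ETH fails.*
- *(d) Given χ, Δ and a tree decomposition of width tw, DC can be solved in time $B^{\mathrm{tw}}N^{O(1)}$.*

As in [1], ETH says that 3-SAT with m clauses has no $2^{o(m)}$-time algorithm. The only hardness result we import is that, under ETH, k-Clique on n-vertex graphs has no $f(k)n^{o(k)}$-time algorithm for any computable f [2, Chapter 14].

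### Previous work

The case Δ = 0 of (a), with χ ≥ 3 for DC, is due to Lokshtanov, Marx and Saurabh [3]. Like [1], we do not reprove it. Weaker tree-depth bounds appear in [4, 5], and van Rooij [6] gave the $B^{\mathrm{tw}}N^{O(1)}$ algorithm for BDD.

The simplest proof of Theorem 1 known to us is the original one.

- For (a), it gives four reductions from bounded-arity constraint satisfaction, separating Δ = 1 from Δ ≥ 2. Encoded values can drift, so each construction is repeated linearly many times and one copy is shown to be stable.
- For (b), it gives two recursive constructions built from choice, copy, edge and adjacency gadgets.
- For (c), it gives two further reductions, through bounded-occurrence exact satisfiability.
- For (d), it uses the fast Fourier transform with an analysis of carries.

### What is new

1. For (a), we send values through disjoint stars, using codewords that are permutations of one another. Values then cannot drift. No repetition, stabilization argument or case distinction on Δ is needed.
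2. Parts (b) and (c) follow from one direct encoding of linear equations.
3. Part (d) needs no convolution.

The proofs also give slightly more. Part (a) holds under the weaker assumption that CNF-SAT with unbounded clause width has no $(2-\delta)^n m^{O(1)}$-time algorithm for any δ > 0. Section 4.4 gives the feedback vertex set bound asked for in the conclusion of [1].

Recent preprints claim to refute ETH, and hence fixed-width SETH; see the discussion in [7]. We make no use of these claims, and our reductions are unconditional. The unbounded-width assumption is reported in [7] to remain open.

### Borrowed ideas

Grouping variables comes from [3], and fixed-weight encodings appear in [8]. Proving hardness with arbitrary local constraints and then removing them follows [9, 10]. Saturated palette vertices, paired counters and the BDD paths of Section 4.1 have counterparts in [1]. The graphs $T_i$ below are used in [4]. The grid encoding of Clique is Marx's Grid Tiling [2]. Detecting matrices are due to Lindström [11] and were used for lower bounds in [12, 13, 1]. Our matchings of links resemble the communication channels of [14]. Section 5 uses the interpolation idea behind approximate bilinear algorithms [15].

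## 2. Capacities

A *labeling* gives each vertex a color (DC), or one of the labels "kept" and "deleted" (BDD). The *load* of a colored or kept vertex is its number of neighbors with the same label.

In a *capacitated* instance, the load of v must be at most an integer κ(v) ≤ Δ in BDD. In DC it must be at most κ(v,a) ≤ Δ when v has color a, and a negative capacity *forbids* that color. Unspecified capacities equal Δ.

Put π = 0 for BDD and π = χ²(Δ+1) for DC.

**Lemma 2.** *Fix χ. A capacitated instance on a graph H, with Δ ≥ 1 and numbers in unary, reduces in polynomial time to an ordinary instance G with the same Δ. We can ensure any one of the following:*

1. *pw(G) ≤ pw(H) + 1 + π.*
2. *vc(G) ≤ |C| + π, for any vertex cover C of H outside which all capacities equal Δ, apart from forbidden colors.*
3. *td(G) ≤ td(H) + 2χ for DC, and td(G) ≤ td(H) + 1 for BDD.*

*Proof.* **BDD.** Attach Δ − κ(v) leaves to each vertex v. A solution that deletes a leaf can delete its neighbor instead. So we may assume that all leaves are kept, and then they enforce exactly the capacities.

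**DC.** An *anchor* is a rooted graph that has a valid coloring, and whose root has load Δ in every valid coloring. Here are two anchors.

- The clique on χ(Δ+1) vertices is an anchor, because every color must occur exactly Δ+1 times.
- Let $T_1$ be one vertex. Let $T_{i+1}$ consist of a top vertex completely joined to Δ+1 disjoint copies of $T_i$. Some copy avoids the color of the top vertex, so by induction $T_i$ needs i colors. Completely join a root to Δ copies of $T_\chi$. The root sees its own color in each copy. For a valid coloring, color the copies by level and give the root the color of their tops.

Add χ disjoint anchors to H and make their roots pairwise adjacent. No root can share its color with a neighbor outside its anchor. So, after renaming colors, root number a has color a. Joining a vertex to this root has the sole effect of forbidding color a on it, which handles negative capacities. If κ(v,a) ≥ 0, attach Δ − κ(v,a) leaves to v and forbid all colors except a on them. These leaves have load at most 1 and enforce the capacity.

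**Parameters.** Attaching leaves raises pathwidth and tree-depth by at most 1. In case 2, leaves are attached only to C. For cases 1 and 2 use clique anchors, which have π vertices in total. For case 3 use the second anchor: deleting the χ roots separates the copies of $T_\chi$, each of tree-depth at most χ. ∎

## 3. Pathwidth

Fix Δ ≥ 1 and χ ≥ 2.

### 3.1 Local rules

A *rule* consists of a nonempty vertex set X and a nonempty list of labelings of X. A coloring *obeys* the rule if its restriction to X is listed. A deletion set *obeys* it if it contains the deleted set of some listed labeling.

**Lemma 3.** *In a capacitated instance with rules, each rule can be replaced by a gadget, adjusting the budget in BDD, without changing the answer. The gadget's size is bounded in terms of |X| and χ, and its outside neighbors lie in X.*

*Proof.* **BDD.** A set S contains a listed deleted set if and only if S meets every U ⊆ X that meets all the listed deleted sets. For the "if" direction, consider U = X∖S.

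For each such U, add a clique $\{z_u : u\in U\}$ of capacity-0 vertices and the edges $uz_u$. Raise the budget by |U| − 1. If S meets U, we can keep one $z_u$ with u ∈ S and delete the rest of the clique. Conversely, a solution keeps at most one vertex of the clique. If it keeps none, we can keep some $z_u$ and delete u instead. So we may assume that it spends exactly |U| − 1 on the clique and meets U.

**DC.** It suffices to exclude one coloring f of X, allowing all others and adding no load to X. We do this with a tree of AND gates.

A *signal* is a pair (u,a). It *fires* if vertex u has color a. A *gate* takes q ∈ {1,2} input signals with the same color a, and has an output color a′ ≠ a. It is a new vertex z adjacent to the input vertices, with

κ(z,a) = q − 1, κ(z,a′) = 1, and all other colors forbidden.

Its output is the signal (z,a′). If all inputs fire, the output must fire.

Pass each signal (u,f(u)), for u ∈ X, through one or two one-input gates so that its color becomes 1. While several signals remain, merge two of them by a gate with output color 2, followed by a one-input gate with output color 1. Forbid color 1 on the last gate. If X is colored by f, every signal must fire, which is impossible.

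Otherwise, color each gate a′ if all its inputs fire, and a if not. The last signal does not fire. An edge from an input to a gate is monochromatic exactly when that input fires and the gate's output does not. So a firing gate has load at most 1, from the next gate, and any other gate has load at most q − 1. Edges into one-input gates are never monochromatic, so X receives no load. ∎

### 3.2 Sending a value through stars

Consider a star with Δ *left* leaves and Δ *right* leaves. We define B valid labelings of it, called *states*.

Let c be a color (DC) or the label "kept" (BDD), and let 0 ≤ d ≤ Δ. State (c,d) gives label c to the center, the first d left leaves and the first Δ − d right leaves. The other leaves get a fixed label different from c. BDD has one more state, which deletes the whole star and has d = 0 by convention. In both problems, a state is determined by d and the label of the center.

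A *register* consists of t disjoint stars. Its *left half* consists of the centers and left leaves. Its *right half* consists of the centers and right leaves. A word of t states labels the register.

The $B^t$ words fall into at most $(t+1)^B$ classes under permutation of positions. Call the words of a largest class *codewords*. There are at least $2^\beta$ of them, where

$$\beta=\lfloor t\log B-B\log(t+1)\rfloor .$$

**Lemma 4.** *If a valid labeling of a register agrees with a codeword σ on the left half and with a codeword σ′ on the right half, then σ = σ′.*

*Proof.* The two words give every center the same label. If center i is deleted, then $d(\sigma_i)=d(\sigma'_i)=0$. Otherwise its load is $d(\sigma_i)+\Delta-d(\sigma'_i)\le\Delta$. Thus $d(\sigma_i)\le d(\sigma'_i)$ for all i. The two sides have the same sum over i, because σ′ is a permutation of σ. So equality holds for every i. ∎

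### 3.3 Proof of Theorem 1(a)

We may assume ε < 1. Since β/t tends to log B, we can fix t such that β ≥ 1 and $(B-\varepsilon)^{t/\beta}<2$.

Let φ be a CNF formula with n variables and m clauses. Split the variables into g = ⌈n/β⌉ groups of size at most β. We may assume g, m ≥ 2.

**A grid.** Take the g × m grid graph and call its vertices *cells*. Each edge in row i carries an assignment to group i, and each vertical edge carries a bit. By convention, the bit above row 1 is 0 and the bit below row g is 1. Cell (i,j) is *happy* if both of the following hold:

- its horizontal edges carry the same assignment α;
- if the bit above it is 0 and the bit below it is 1, then α satisfies a literal of clause j.

All cells can be made happy if and only if φ is satisfiable. Indeed, if all are happy, each row carries one assignment and each column switches from 0 to 1 somewhere. Conversely, given a satisfying assignment, let each column switch once, at a group that satisfies its clause.

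**The instance.** Order the cells column by column, from top to bottom. Represent the possible values of each grid edge by distinct codewords, and create one register for that edge. The earlier endpoint *sees* the left half of the register, and the later endpoint sees the right half.

Each cell gets one rule, on the halves it sees. The rule lists the encodings of all tuples of edge values that make the cell happy. The list is nonempty, since the two bits can be taken equal. In BDD, all codewords delete the same number ρ of vertices, and we set the budget to ρ times the number of registers.

**Correctness.** If all cells can be made happy, label each register by the codeword of its value. This is a solution that obeys the rules.

Conversely, take a solution that obeys the rules, and choose a witnessing tuple at each cell. Each register receives a codeword σ from its earlier cell and a codeword σ′ from its later cell. We claim that the solution agrees with σ on the left half and with σ′ on the right half.

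For DC this is the definition of obeying. For BDD, σ and σ′ delete equally many centers, equally many left leaves and equally many right leaves. The solution deletes at least that many of each kind, which totals ρ in every register. The budget allows no further deletion, and the claim follows.

By Lemma 4, σ = σ′. So the chosen tuples agree on every grid edge, and φ is satisfiable.

**Width.** Apply Lemma 3. Every rule has constant size, and so does every gadget. For each cell v, in order, form a bag containing:

- the halves that v sees and the gadget of its rule;
- the centers of the registers of all grid edges uw with u ≤ v ≤ w.

There are at most g + 3 such edges: four at v and one in each other row. Each center occurs in consecutive bags. Every other vertex occurs in one bag, together with all its neighbors. So this is a path decomposition of width tg + O(1).

Lemma 2 now gives, in polynomial time, an ordinary instance of pathwidth at most (t/β)n + O(1). By the choice of t, a $(B-\varepsilon)^{\mathrm{pw}}N^{O(1)}$ algorithm would decide φ in time $(2-\delta)^n m^{O(1)}$ for some δ > 0. ∎

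## 4. Tree-depth and vertex cover

### 4.1 Encoding equations

A *selection system* has disjoint nonempty sets $A_1,\dots,A_p$ of *options*. We must choose one option $\alpha_i\in A_i$ for each i, subject to equations of the form

$$\sum_{i\in I}w(\alpha_i)=\tau .$$

Each equation has its own scope I, its own weights $w:\bigcup_{i\in I}A_i\to\{0,\dots,W\}$, and its own target 0 ≤ τ ≤ |I|W.

For each equation, add its *mirror*, which has the same scope, weights W − w and target |I|W − τ. After this, replacing every "=" by "≤" does not change the solutions. Neither does replacing every "=" by "≥".

Build a multigraph H with the following vertices:

- one vertex for each option;
- a *selector* $s_i$ for each i, adjacent to all of $A_i$;
- a *counter* h for each equation, joined by w(α) parallel edges to each option α in its scope.

Write $\tau_h$ for the target of h. Degrees and loads count multiplicities. Let Δ be the maximum of the degrees of the options and the capacities specified below.

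**BDD.** Set $\kappa(s_i)=|A_i|-1$ and $\kappa(h)=\deg(h)-\tau_h$, with budget p. A solution must delete a vertex of each set $A_i\cup\{s_i\}$, so it deletes exactly one from each and nothing else. If it deletes $s_i$, it can delete an option in $A_i$ instead. The counters then say exactly that the deleted options satisfy the system with "≥".

**DC.** Allow only colors 1 and 2 on options. Allow only color 2 on $s_i$, with capacity $|A_i|-1$. Allow only color 1 on h, with capacity $\tau_h$. A coloring is valid exactly when the options of color 1 meet every $A_i$ and their total weights satisfy the system with "≤". Weights are nonnegative, so surplus options can be discarded.

Both instances are therefore equivalent to the system. If W = 1, then H is a simple graph.

**Removing parallel edges.** If W > 1, replace every option–counter edge αh by a path α–y–z–h, and give y capacity 0.

In DC, allow only colors 1 and 2 on y and z. Then y takes the color opposite to α, and z takes the color of α. So z plays the role of α for h.

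In BDD, raise the budget by one for each path. Each pair {y,z} needs a deletion, as does each $A_i\cup\{s_i\}$, so each of these sets gets exactly one. If α is kept, then y is deleted and z is kept. Hence a solution restricts to a solution on H. Conversely, extend a solution on H by deleting y if α is kept, and z otherwise.

### 4.2 Proof of Theorem 1(b)

Take an instance of k-Clique with vertex set {1,…,n}. Create a set of options for each cell (i,j) of the k × k grid. Its options are the pairs (u,u) if i = j, and the ordered pairs (u,v) of adjacent vertices if i ≠ j.

Require horizontally adjacent cells to choose the same first entry, and vertically adjacent cells to choose the same second entry. Each requirement is an equation u + (n − u′) = n, so W = n. A solution assigns a vertex to each row and each column. The diagonal forces row i and column i to receive the same vertex, and the other cells force these k vertices to be pairwise adjacent. So the system is solvable if and only if there is a k-clique.

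In the graph of Section 4.1, cells are connected only through counters, with two counters per grid edge. Deleting at most 4s counters splits a subgrid with sides at most s into subgrids with sides at most ⌈s/2⌉. A single cell without its counters is a tree with four levels: the selector, the options, the vertices y and the vertices z. Thus the tree-depth is at most D(k), where

$$D(1)=4,\qquad D(s)=4s+D(\lceil s/2\rceil).$$

This gives D(k) = O(k). Lemma 2 yields an ordinary instance of polynomial size and tree-depth O(k). An $f(\mathrm{td})N^{o(\mathrm{td})}$ algorithm would solve k-Clique in time $f'(k)n^{o(k)}$ for a computable f′. ∎

### 4.3 Proof of Theorem 1(c)

We use Lindström's detecting matrices [11] and include a proof.

**Lemma 5.** *For p ≥ 2, one can construct in time $p^{O(1)}$ a 0/1 matrix M with p columns and O(p/log p) rows such that Me ≠ 0 for every nonzero $e\in\{-1,0,1\}^p$.*

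*Proof.* Let r be least with $r4^r\ge 2p$, so that $4^r=O(p/\log p)$. Index the rows by the subsets S of {1,…,2r}. Index the columns by p of the pairs (T,j), where T is such a subset, |T| ≥ r and 0 ≤ j < r. For each column, choose $2^j$ subsets of T of even size. Put a 1 in row S exactly when S∩T is one of them.

Given e ≠ 0, take a largest T with some $e_{T,j}\ne0$. Add up the rows S ⊆ T with signs $(-1)^{|S|}$. Column (T,j) sums to $2^j$. A column (T′,j) with T ⊄ T′ sums to 0, as toggling an element of T∖T′ shows. On columns with T ⊊ T′, the vector e vanishes. So this combination of the entries of Me equals $\sum_j 2^je_{T,j}$. It is nonzero, because its highest nonzero term outweighs all the others together. ∎

Take a 3-CNF formula with m ≥ 64 clauses. Put ℓ = ⌊(log m)/6⌋, and split the clauses into p = ⌈m/ℓ⌉ groups of at most ℓ clauses. Let $A_i$ consist of the assignments to the variables of group i that satisfy its clauses. Then $|A_i|\le 8^\ell\le\sqrt m$. If some $A_i$ is empty, reject.

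For each variable x, list the groups containing x, and join consecutive groups i, i′ on the list by a *link*. The link has the equation

$$\alpha_i(x)+(1-\alpha_{i'}(x))=1 .$$

This system is solvable if and only if the formula is satisfiable. For any choice of options, the two sides of a link equation differ by −1, 0 or 1.

Each group lies in at most 6ℓ links. Greedy edge coloring therefore splits the links into at most 12ℓ matchings, each with at most p links. For each matching, assign its links to distinct columns of M, and replace its equations by the sums prescribed by the rows of M. By Lemma 5, the solutions do not change.

A group occurs at most once in a matching, so all weights are still 0 or 1. The number of equations is now O(ℓp/log p) = O(p).

Apply Section 4.1 with W = 1. The selectors and counters form a vertex cover of size O(p), of the kind required in Lemma 2. In DC, the option degrees, the sizes $|A_i|$ and the targets are all O(p), so Δ = O(p). For both problems, Lemma 2 gives an ordinary instance of polynomial size with vc = O(p) = O(m/log m). A $\mathrm{vc}^{o(\mathrm{vc})}N^{O(1)}$ algorithm would decide the formula in time $2^{o(m)}$. ∎

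### 4.4 A by-product: feedback vertex set

**Proposition 6.** *An $f(\mathrm{fvs})N^{o(\mathrm{fvs})}$ algorithm for BDD, or for DC with χ = 2, would solve 3-SAT in time $O(2^{\delta m})$ for every δ > 0.*

*Proof.* Form options and links as above, but with a constant number p of groups and ℓ = ⌈m/p⌉. Split the at most 3m links into p blocks of at most 3ℓ links. Replace the equations of each block by their sum with coefficients 1, 2, 4, …. This preserves the solutions, since each link has error −1, 0 or 1. We can take $W=8^\ell$.

Apply Section 4.1 and Lemma 2, using the second anchor. The resulting graph has $2^{O(m/p)}$ vertices, with an absolute constant in the exponent. Deleting the p selectors, the 2p counters and, in DC, the two roots leaves a forest, because $T_2$ is a star. So fvs ≤ 3p + 2. Now take p large in terms of δ. ∎

## 5. The algorithm: proof of Theorem 1(d)

We may assume χ, Δ ≤ N. Let $L_0,\dots,L_\Delta$ be the Lagrange basis polynomials for the nodes 0,…,Δ. With $0^0=1$, put

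$$F_d(x)=\sum_{j=0}^{\Delta}L_j(x)\,(j/x)^d .$$

If d ≤ Δ, interpolation of $x^d$ gives $F_d=1$. If d > Δ, then $F_d$ contains only negative powers of x, because each $L_j$ has degree Δ. Hence the number of valid colorings is the constant term of

$$\sum_{c}\prod_{v}F_{\mathrm{load}_c(v)}(x)\;=\;\sum_{c,\,j}\ \prod_{v}L_{j(v)}(x)\prod_{\substack{uv\in E(G)\\ c(u)=c(v)}}\frac{j(u)\,j(v)}{x^2}.$$

Here c ranges over all maps V(G) → {1,…,χ}, and j ranges over all maps V(G) → {0,…,Δ}.

The right side is a sum over B values (c(v), j(v)) per vertex, with one factor per vertex and one per edge. The factor of a bichromatic edge is 1. Evaluate it on a nice tree decomposition, with tables indexed by the values in the bag. Multiply in each factor at one bag containing its vertices, sum out a vertex when it is forgotten, and multiply tables entrywise at join nodes. This takes $B^{\mathrm{tw}+1}N^{O(1)}$ ring operations.

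Scale each $L_j$ by Δ!, which only multiplies the result by $(\Delta!)^N$. Every table entry is then an integer Laurent polynomial with O(N²) terms and coefficients of $N^{O(1)}$ bits. Since B ≤ N(N+1), the total time is $B^{\mathrm{tw}}N^{O(1)}$. ∎
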